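\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{frontmatter}
\title{Limit laws for the coherence of cycling chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Switching between chaotic saddles becomes recurrent if their heteroclinic cycle is imperfect or weakly unstable. Simulations have suggested that the relative spread $\gamma$ of the period $T$ decays as $\av T^{-1/2}$ in the first case and stays bounded in the second. We derive the limiting distribution of the period for a class of deterministic maps with expanding internal dynamics. For an imperfect stable cycle it is Gaussian, and the limit of $\gamma^2\av T$ depends on the expanding exponent alone. Near the instability one constant $\kappa$ decides the outcome. For $\kappa>0$ the period has a Gamma distribution, $\gamma\to\kappa^{-1/2}$, and we find the complete crossover to the imperfect regime. For $-1<\kappa\le0$, both $\av T$ and $\gamma$ diverge. We also prove that the coupled logistic maps used in the simulations obey $\gamma=O(\av T^{-1})$ as the imperfection vanishes.
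\end{abstract}
\end{frontmatter}

\section{Introduction}

Heteroclinic cycles provide a robust mechanism of sequential activity \cite{GH,Krupa}. When the saddles are chaotic sets, the regime is called cycling chaos \cite{Dellnitz,Palacios}. It can lose stability at a resonance, where the contracting and expanding transverse Lyapunov exponents balance \cite{Ashwin}. Ashwin and Rucklidge \cite{AR} conjectured that the resonance creates approximately periodic attractors with a diverging mean period. The outcome depends on whether the internal chaos is reset at each switching or runs freely \cite{ARS,AFRS}.

Levanova, Osipov and Pikovsky \cite{LOP} measured the ratio $\gamma$ of the standard deviation of the period to its mean in coupled Lorenz, R\"ossler and logistic systems. For a stable cycle broken by a small imperfection they found $\gamma$ roughly proportional to $\av T^{-1/2}$. Beyond the resonance $\gamma$ appeared to remain finite. They left an analytical treatment open, and we know of no later one. Rigorous results do exist for cycles with external noise, additive \cite{Bakhtin} or multiplicative \cite{HI,HNS,BRY}. The closest to ours is the explicit Dirichlet density of Hofbauer and Imhof \cite{HI} for special stochastic replicator equations. Gamma densities have also served as fits or approximations for switching times in other heteroclinic models \cite{DGH,BT}.

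Here we prove both coherence laws, with their constants and full distributions, for a class of deterministic systems with freely running chaos. We connect the two laws by crossover formulas and compute the correlations of the periods. We also show that neither law is universal: the first fails in the logistic model of \cite{LOP}, and the second fails in a part of our class.

Several tools are borrowed. Conditioning on pieces of unstable graphs follows Dolgopyat \cite{Dolgopyat}. Gamma limits for Markov chains with small drift go back to Lamperti \cite{Lamperti}; see also \cite{BFK,DKW}. Reflected recursions and their exponential limit come from queueing theory \cite{Kingman,Loynes}. The main work is to obtain such a description from deterministic dynamics, with the mean change over an arbitrarily long epoch known up to $o(1)$.

Section~\ref{sec:models} introduces the models, Section~\ref{sec:results} states their statistical properties, and Section~\ref{sec:proofs} contains the proofs.

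\section{Models of cycling chaos}
\label{sec:models}

Our main model consists of three cells with chaotic phases $\theta\in\mathbb T^3$ and activities $x$ in the simplex $\Delta=\{x_i\ge0,\ \sum x_i=1\}$:
\begin{equation}
\theta'=m\theta \bmod 1,\qquad
x_i'=\frac{x_ie^{f_i(\theta,x)}+\delta}{\sum_j\bigl(x_je^{f_j(\theta,x)}+\delta\bigr)} .
\label{eq:model}
\end{equation}
Here $m\ge2$ is an integer, indices are taken modulo $3$, and $\delta\ge0$ is the imperfection. The functions $f_i$ respect the cyclic permutation of the cells and depend continuously on a parameter $\mu$.

For $\delta=0$ each vertex $e_i$ carries an invariant chaotic torus. Its local expansion and contraction rates are
\[
a_i(\theta)=(f_{i+1}-f_i)(\theta,e_i),\qquad b_i(\theta)=(f_i-f_{i-1})(\theta,e_i).
\]
By symmetry we may drop the index. Put
\[
\lambda=\int a\,d\theta,\qquad \eps=1-\frac1\lambda\int b\,d\theta,\qquad L=\ln\frac1\delta,
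\]
so that the resonance is at $\eps=0$ and contraction prevails for $\eps<0$. Fluctuations of a finite-time exponent are measured by
\[
\cS(w)=\lim_{n\to\infty}\frac1n\Var\sum_{l<n}w(m^l\theta),
\]
with $\theta$ uniformly distributed.

All limits are taken along a sequence $(\mu,\delta)\to(\mu_0,0)$ with $\eps_0=\eps(\mu_0)\le0$. We allow $\delta=0$, $L=\infty$ only when $\eps>0$. The first assumption is that the phases expand faster than the activities.
\begin{itemize}
\item[(A1)] In maximum norms and uniformly in $\mu$, the $f_i$ have Lipschitz constants $K_1$ in $\theta$ and $K_2$ in $x$, with $m>1+2K_2$.
\end{itemize}
Let $K=2K_1/(m-1-2K_2)$. A \emph{sheet} is a map $G:[0,1]^3\to\operatorname{int}\Delta$, identified with its graph, that is $K$-Lipschitz for the Hilbert metric $d(x,y)=\max_{i,j}\ln\frac{x_iy_j}{x_jy_i}$. The other assumptions concern $(\mu,\delta)=(\mu_0,0)$.
\begin{itemize}
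\item[(A2)] On the edge $x_{i-1}=0$ one has $f_{i+1}>f_i$ for all $\theta$.
\item[(A3)] No sheet has its entire forward orbit in a compact subset of $\mathbb T^3\times\operatorname{int}\Delta$.
\item[(A4)] If $\eps_0=0$, then $\cS(a)>0$ and $\cS(b-a)>0$.
\end{itemize}
Condition (A2) creates the cycle $e_1\to e_2\to e_3\to e_1$, and (A3) excludes a competing attractor away from it.

Closeness to the cycle is measured by $V(x)=-\ln(x_1x_2x_3)$. For $\delta=0$ its increment is
\[
h(\theta,x)=-\sum_jf_j+3\ln\sum_jx_je^{f_j}.
\]
This function is also defined on the boundary, and $h(\theta,e_i)=b_i-a_i$. At the resonance it has zero mean on each saddle, but a connection produces a net shift
\begin{equation}
c=\lim_{s\to-\infty}\sum_{n\ge0}\int h(\theta(n),x(n))\,d\theta(0),
\qquad x(0)=\frac{(1,e^s,0)}{1+e^s}.
\label{eq:c}
\end{equation}
The limit exists by Lemma~\ref{lem:c}. For $\eps_0=0$ we define, at $\mu_0$,
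\begin{equation}
\sigma^2=\cS(b-a)/\lambda,\qquad \kappa=2c/\sigma^2 .
\end{equation}

An explicit example is $m=2$ with
\begin{equation}
f_i=\alpha\bigl[x_{i-1}-x_{i+1}+(\tfrac12\cos2\pi\theta_i-\mu)x_i-\chi x_{i-1}x_{i+1}\bigr],
\label{eq:example}
\end{equation}
where $\alpha>0$ is small, $|\chi|\le\frac14$ and $-\frac12<\mu_0\le0$. In Section~\ref{sec:example} we verify (A1)--(A4) and show that this family realizes every real $\kappa$.

The second model is the ring of logistic maps from \cite{LOP,Palacios}, at the parameters used in \cite{LOP} to study imperfection:
\begin{equation}
u_i'=3.8\,u_i(1-u_i)-3.72\,u_i\,u_{i+1}^{0.1}+\delta .
\label{eq:log}
\end{equation}

\section{Statistical properties of cycles}
\label{sec:results}

Let $t_{k+1}$ be the first time after $t_k$ at which the activity of cell $k+1$ is at least $1/2$. The local period is $T_k=t_{k+3}-t_k$, and $\gamma=(\av{T^2}-\av T^2)^{1/2}/\av T$.

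Brackets and distributions refer to averages over $k$ along one orbit. We do not assume that these converge at fixed parameters: $\av\cdot$ may be a limit along any sequence of growing observation times. Theorems~\ref{th:imp}--\ref{th:neg} concern \eqref{eq:model} under (A1)--(A4). They hold for every interior $x(0)$, almost every $\theta(0)$ and every such choice of limits.

We begin with imperfection. Let $(\eta_j,\zeta_j)$, $j\in\mathbb Z$, be independent centred Gaussian vectors with
\[
\Var(p\eta_j+p'\zeta_j)=\lambda^{-1}\cS\bigl(-pa+p'(b-(1-\eps_0)a)\bigr)\quad\text{at }\mu_0 .
\]
For $0<\beta<\infty$ put $W_j=\sup_{l\ge0}\sum_{r=1}^l(-\beta-\zeta_{j-r})$, and for $\beta=\infty$ put $W_j=0$.

\begin{theorem}\label{th:imp}
Let either $\eps_0<0$, or $\eps_0=0$ and $\kappa>0$. Suppose that $-\eps\sqrt L\to\beta\in(0,\infty]$. Then, in distribution and with all moments,
\[
\frac{\lambda T-3L}{\sqrt L}\longrightarrow\Xi=\sum_{j=1}^3(\eta_j-W_j),
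\]
so that $\gamma^2\av T\to\Var\Xi/(3\lambda)$. For $\beta=\infty$, in particular for a fixed stable cycle, the limit is Gaussian, successive nonoverlapping periods become independent, and
\begin{equation}
\gamma^2\av T\longrightarrow\cS(a)/\lambda^2 .
\label{eq:prefactor}
\end{equation}
\end{theorem}

The next theorem covers the remaining ways of approaching the resonance.

\begin{theorem}\label{th:gamma}
Let $\eps_0=0$, $\kappa>0$ and $q=2\eps L/\sigma^2\to q_0$. The following limits hold in distribution and with all moments.
\begin{itemize}
\item[(a)] If $q_0=+\infty$, which includes $\delta=0$, then $2\lambda\eps T/(3\sigma^2)$ has the limiting density $y^{\kappa-1}e^{-y}/\Gamma(\kappa)$. Hence
\[
\av T\sim\frac{3c}{\lambda\eps},\qquad \gamma\to\kappa^{-1/2}.
\]
\item[(b)] If $q_0$ is finite, then $\lambda T/(3L)$ has a limiting density proportional to $y^{\kappa-1}e^{-q_0y}$ on $(0,1)$.
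\item[(c)] If $q_0=-\infty$ and $\eps\sqrt L\to0$, then $|q|\bigl(1-\lambda T/(3L)\bigr)$ has the limiting density $e^{-y}$, $y>0$.
\end{itemize}
For $\delta=0$, the correlation coefficient of $T_k$ and $T_{k+j}$ is $e^{-\eps j}+o(1)$, uniformly for bounded $\eps j\ge0$.
\end{theorem}

All three cases give $\gamma\sim\Phi_\kappa(q)$, where
\begin{equation}
\Phi_\kappa(q)^2=\frac{I_\kappa(q)I_{\kappa+2}(q)}{I_{\kappa+1}(q)^2}-1,\qquad
I_\kappa(q)=\int_0^1y^{\kappa-1}e^{-qy}\,dy,
\end{equation}
and $\Phi_\kappa(\infty)=\kappa^{-1/2}$. Exactly at the resonance, $\gamma\to[\kappa(\kappa+2)]^{-1/2}$ as $\delta\to0$. Thus imperfection alone does not make long cycles coherent. A weakly stable cycle passes through three ranges as $L$ grows. For $L\lesssim|\eps|^{-1}$, $\gamma$ is of order one. For $|\eps|^{-1}\ll L\ll\eps^{-2}$ it decays as $\av T^{-1}$. The law \eqref{eq:prefactor} sets in for $L\gg\eps^{-2}$.

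The correlations affect phase diffusion. Measured over $N$ cycles, the diffusion constant is $\mathcal D_N=2\pi^2\Var(t_{k+3N}-t_k)/(N\av T^3)$. Uncorrelated periods would give $2\pi^2\gamma^2/\av T$, which vanishes at the resonance. For $\delta=0$ and $3\eps N\to u\in(0,\infty)$, summing the correlations in Theorem~\ref{th:gamma} gives instead
\begin{equation}
\mathcal D_N\longrightarrow\frac{8\pi^2\lambda}{9\kappa^2\sigma^2}\,\frac{u-1+e^{-u}}{u}>0 .
\end{equation}

When $\kappa\le0$, the spread $\gamma$ need not stay bounded.

\begin{theorem}\label{th:neg}
Let $\delta=0$ and $\eps\downarrow0$. If $-1<\kappa\le0$, then
\[
\av T=\eps^{-1-\kappa+o(1)}\to\infty,\qquad \gamma=\eps^{\kappa/2+o(1)},\qquad \gamma\to\infty .
\]
If $\kappa<-1$, then $\av T$ stays bounded.
\end{theorem}

Finally, in model \eqref{eq:log} the expanding transverse multiplier is the constant $3.8$, so the analogue of the prefactor \eqref{eq:prefactor} vanishes. A direct argument gives a bound for individual cycles.

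\begin{theorem}\label{th:log}
There are $r,\delta_0,C>0$ with the following property. If $0<\delta<\delta_0$, $u_1(0)\in[0.17,0.951]$ and $u_2(0),u_3(0)\in[0,r]$, then the orbit of \eqref{eq:log} satisfies
\[
\Bigl|T_k-\frac{3L}{\ln3.8}\Bigr|\le C
\]
for all large $k$. Consequently $\gamma=O(\av T^{-1})$.
\end{theorem}

The slope $0.55$ fitted in \cite{LOP} therefore cannot persist as $\delta\to0$ for these equations and initial conditions.

\section{Derivation of the limit laws}
\label{sec:proofs}

Positive constants $C,c_1,c_2,\dots$, and those implied by $O(\cdot)$, are uniform for parameters near $(\mu_0,0)$. We write $A\asymp B$ if $B/C\le A\le CB$.

\subsection{Passage near a chaotic saddle}

For frozen $f$, the map $x\mapsto x'$ is the projective action of a nonnegative matrix, so it does not increase $d$. Since $|x-\tilde x|\le d(x,\tilde x)$, condition (A1) yields
\begin{equation}
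d(x',\tilde x')\le(1+2K_2)\,d(x,\tilde x)+2K_1|\theta-\tilde\theta| .
\label{eq:lip}
\end{equation}
Hence the part of a sheet above each of the $m^3$ subcubes of side $1/m$ is mapped onto a sheet. We call the sheets obtained by repeating this step its descendants.

Take $\theta(0)$ uniform, and let $\cF_n$ be generated by the first $n$ base-$m$ digits of its coordinates. Then $x(n)=G_n(\theta(n))$ with an $\cF_n$-measurable sheet $G_n$, while $\theta(n)$ is uniform and independent of $\cF_n$. The same holds at finite stopping times. On a sheet, $V$ differs from its mean $\bar V(G)$ by at most $3K$.

\begin{lemma}\label{lem:pass}
Let $n_-\ge1$, $x_i(n_-)\ge e^{-K}/3$, and let $V(x(n_-))$ be large enough. Let $n_+$ be the first later time with $x_{i+1}\ge1/2$. Denote by $A(n)$ and $B(n)$ the sums of $a_i(\theta(l))$ and $b_i(\theta(l))$ over $n_-\le l<n$. Then for $n_-\le n\le n_+$ we have $x_i(n)\asymp1$ and
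\[
x_{i+1}(n)\asymp x_{i+1}(n_-)e^{A(n)},\qquad
x_{i-1}(n)\asymp x_{i-1}(n_-)e^{-B(n)}+\delta .
\]
\end{lemma}

\begin{proof}
After the first iteration $x_j\ge\delta/C$, so each $\ln x_j$ changes by $O(1)$ per step. Put $z_\pm=x_{i\pm1}/x_i$. While these ratios are bounded,
\[
z_\pm'=z_\pm\exp\bigl(f_{i\pm1}-f_i+O(\delta)\bigr)+\tilde\delta,\qquad\tilde\delta\asymp\delta .
\]
By (A2) there is $r>0$ such that the multiplier of $z_-$ is uniformly below one when $z_+\le r$, and that of $z_+$ is uniformly above one when $z_-\le r$.

Initially one of $z_\pm$ is as small as we please. If it is $z_+$, then $z_-$ falls below $r$ in $O(1)$ steps and is very small by the time $z_+$ exceeds $r$. If it is $z_-$, it stays very small until that time. In both cases the passage ends $O(1)$ steps later, with $z_-$ still below $r$.

Thus, apart from $O(1)$ steps, $z_+$ grows geometrically and $z_-$ decays geometrically to $O(\delta)$. The passage lasts $O(L)$ steps, so $\sum_n(z_++z_-)=O(1)$. The exponents above equal $a_i$ and $-b_i$ up to $O(z_++z_-)$. Solving the two linear recursions proves the claim; the source term for $z_+$ costs a bounded factor because $z_+(n_-)\ge\delta/C$.
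\end{proof}

Since $a,b\asymp1$, a passage lasts $O(V)$ steps and changes $V$ by a bounded factor. The lemma applies wherever $V$ is large, with $i$ the most active cell. So, once $V$ is large enough, the orbit makes any prescribed number of passages in cyclic order.

By (A3), each sheet with $\bar V\le R$ has a descendant with $\bar V>R$. This condition is open in $(G,\mu,\delta)$, and such sheets form a compact set. We obtain an escape property.
\begin{itemize}
\item[(E)] For every $R$ there is $N$ such that, for parameters near $(\mu_0,0)$ and from any sheet, $\bar V$ exceeds $R$ within $N$ steps with probability at least $m^{-3N}$.
\end{itemize}

The $t_k$ are not stopping times. We therefore let $n_{k+1}$ be the first $n>n_k$ at which $x_{k+1}\ge1/2$ somewhere on $G_n$. The interval $[n_k,n_{k+1})$ is \emph{epoch} $k$. Write $\tau_k$ for its length, $\bar V_k=\bar V(G_{n_k})$ and $\E_k=\E(\cdot\,|\,\cF_{n_k})$.

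An epoch ends within four passages after $V$ becomes large, so $\bar V_{k+1}\le C\bar V_k$ always. Call epoch $k$ \emph{long} if $\bar V_k$ exceeds a sufficiently large constant. Lemma~\ref{lem:pass} then applies to the preceding epoch too, and gives $x_{k-1}\asymp x_k\asymp1$ at time $n_k$. Let $A_k,B_k$ be the sums of $a_k,b_k$ over a long epoch. The lemma gives
\begin{equation}
A_k=\bar V_k+O(1),\qquad \bar V_{k+1}=\min(B_k,L)+O(1),\qquad\tau_k\asymp\bar V_k .
\label{eq:AB}
\end{equation}

\subsection{Shift along a connection}

Near the resonance the bounded errors in \eqref{eq:AB} determine the answer, so we need their mean. Put
\[
D(G)=\int h(\theta,G(\theta))\,d\theta+\eps\lambda .
\]
Then $|D(G)|\le C\max_\theta|G(\theta)-e_i|$ for each $i$.

In this subsection $\mu=\mu_0$ and $\eps=\delta=0$. We work on the edge $x_3=0$ with coordinate $s=\ln(x_2/x_1)$. Sheets on the edge are $K$-Lipschitz functions $s=G(\theta)$. Define $H(\theta,G)=\sum_{n\ge0}D(G_n)$, where the descendants $G_n$ follow the digits of $\theta$. For a constant sheet we write $H(\theta,s)$.

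\begin{lemma}\label{lem:c}
The limit \eqref{eq:c} exists, and $\int H(\theta,G)\,d\theta\to c$ uniformly as $\max G\to-\infty$.
\end{lemma}

\begin{proof}
The increments of $s$ lie between two positive constants and equal $a(\theta)+O(e^s)$. Both the increments and $h$ have local Lipschitz constant $O(e^{-|s|})$ in $s$, which is summable along orbits. Hence $H(\theta,s)$ is bounded and uniformly Lipschitz in $s$.

Suppose that two sheets take the same value $s<0$ at $\theta$. By \eqref{eq:lip}, their $n$th descendants differ by at most $2K((1+2K_2)/m)^n$. For both of them $|D(G_n)|\le Ce^{s+Cn}$. Using the smaller bound in each term gives
\begin{equation}
H(\theta,G)=H(\theta,s)+O(e^{c_1s}),\qquad s=G(\theta).
\label{eq:flat}
\end{equation}
Applied after one step, this yields
\begin{equation}
H(\theta,s)=H(m\theta,s+a(\theta))+O(e^{c_1s}).
\label{eq:inv}
\end{equation}

Let $\Psi^t$ be the suspension semiflow over $\theta\mapsto m\theta$ with roof $a$. We use the following criterion \cite[Theorem~7.1]{LS}: a suspension of a full Bernoulli shift under a positive H\"older roof $a$ is mixing unless $e^{i\omega a}$ is a H\"older multiplicative coboundary for some $\omega\ne0$. Our roof depends only on future digits, so the transfer function would too. Failure of mixing would therefore give
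\[
v(m\theta)=e^{i\omega a(\theta)}v(\theta),\qquad |v|=1\quad\text{almost everywhere.}
\]
Such a $v$ is fixed by the operator $Pw(\theta)=m^{-3}\sum_{m\theta'=\theta}e^{i\omega a(\theta')}w(\theta')$. This operator does not increase the $L^1$ or supremum norms, and $\operatorname{Lip}Pw\le(\operatorname{Lip}w+C\|w\|_\infty)/m$. Applying its powers to bounded smooth approximations of $v$ shows that $v$ has a Lipschitz version on the torus.

The winding numbers of $v$ equal $m$ times themselves, so $v=e^{i\psi}$ with $\psi$ real and continuous. Then $\omega a(\theta)-\psi(m\theta)+\psi(\theta)$ is constant and $\cS(a)=0$, contrary to (A4). Thus $\Psi^t$ is mixing.

Put $H_R(\theta,u)=H(\theta,-R-u)$ for $0\le u<a(\theta)$. Iterating \eqref{eq:inv} gives
\[
H(\theta,-R-u-t)=H_R(\Psi^t(\theta,u))+O(e^{-c_1R}),\qquad t\ge0 .
\]
Average over $Q\times[0,u_0]$, where $Q$ is a cube, and let $t\to\infty$ and then $u_0\to0$. All limit points of $|Q|^{-1}\int_QH(\theta,s)\,d\theta$ as $s\to-\infty$ lie within $Ce^{-c_1R}$ of the mean of $H_R$. As $R$ is arbitrary, the limit exists and does not depend on $Q$. For the unit cube it is \eqref{eq:c}. For a general sheet, use \eqref{eq:flat} and a partition into small cubes, on each of which $G$ is nearly constant.
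\end{proof}

\subsection{Statistics of one epoch}

For a long epoch put $n_k'=n_k+\lfloor\bar V_k^{1/2}\rfloor$ and
\[
Y_k=\bar V_k+\E_k\sum_{n_k\le n<n_k'}D(G_n),\qquad\rho_k=(B_k-L)^+ .
\]
For other epochs put $Y_k=\bar V_k$ and $\rho_k=0$. The correction to $\bar V_k$ is bounded, by Lemma~\ref{lem:pass}. Its purpose is to assign one whole connection to each increment of $Y$. Define $\xi_k$ and $Z_k$ by
\begin{equation}
Y_{k+1}=Y_k+\xi_k-\rho_k,\qquad Z_k=L-Y_k .
\label{eq:rec}
\end{equation}
By \eqref{eq:AB}, we have $1\le Y_k\le L+C$ and $Y_{k+1}\asymp Y_k+\xi_k\asymp Y_k$. Moreover,
\begin{equation}
\begin{gathered}
Z_{k+1}=(Z_k-\xi_k)^++O(1),\qquad \rho_k\le|\xi_k|+C,\\
Z_{k+1}=O(1)\quad\text{if }\rho_k>0 .
\end{gathered}
\label{eq:floor}
\end{equation}

\begin{lemma}\label{lem:epoch}
\textup{(i)} For every epoch, real $t$ and $p\ge1$,
\begin{gather*}
\E_k\xi_k=-\eps Y_k+O(1),\qquad \E_ke^{t(\xi_k-\E_k\xi_k)}\le e^{Ct^2Y_k},\\
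\E_k|\lambda\tau_k-Y_k|^p\le C_pY_k^{p/2}.
\end{gather*}
The next two statements hold uniformly as $Y_k\to\infty$ and $(\mu,\delta)\to(\mu_0,0)$.

\textup{(ii)} The conditional law of $Y_k^{-1/2}(\lambda\tau_k-Y_k,\ \xi_k+\eps Y_k)$ tends, with all moments, to that of $(\eta_0,\zeta_0)$.

\textup{(iii)} Let $\eps_0=0$, and let either $\delta=0$ or $\max(Y_k,(1-\eps)Y_k)\le L-L^{3/4}$. Then
\[
\E_k\xi_k=c-\eps Y_k+o(1).
\]
\end{lemma}

\begin{proof}
If the epoch is not long, $\xi_k$ is bounded and $\tau_k$ has an exponential tail by (E). This proves (i) in that case.

For a long epoch, let $w$ be Lipschitz with zero mean. Put $S_N=\sum_{l<N}w(\theta(n_k+l))$ and $\hat S_N=\E(S_N\,|\,\cF_{n_k+N})$. Since $\theta(n)$ is independent of $\cF_n$, $\hat S_N$ is a martingale. Also $|S_N-\hat S_N|\le C\sum_lm^{-l}$, so its increments are bounded. For $w=\lambda-a$ and $w=b-(1-\eps)a$, relation \eqref{eq:AB} shows that $\hat S_{\tau_k}$ equals $\lambda\tau_k-Y_k$ and $\xi_k+\eps Y_k$, respectively, up to $O(1)$. As $\tau_k\le CY_k$, optional stopping and the Azuma--Hoeffding bound give (i).

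For $N=\lfloor Y_k/\lambda\rfloor$ we have
\[
\E_k(\hat S_{\tau_k}-\hat S_N)^2\le C\,\E_k|\tau_k-N|=O(Y_k^{1/2}).
\]
Thus (ii) follows from the central limit theorem for Lipschitz observables of $\theta\mapsto m\theta$, whose limiting variance is $\cS(w)$ \cite{PP}. The parameter may be frozen at $\mu_0$, because the correlations of a zero-mean $w$ at lag $n$ are bounded by $\|w\|_\infty\operatorname{Lip}(w)m^{-n}$. The moments converge by (i).

For (iii), note that $V(x')-V(x)=h(\theta,x)+O(\delta/\min_jx_j)$. If $\delta>0$, the errors sum to $O(L)$ over the epoch, and to $O(Le^{-\sqrt L})$ when $B_k\le L-\sqrt L$. By (i), this last inequality fails with probability $O(e^{-c_2\sqrt L})$. Hence these errors, and $\rho_k$, have mean $o(1)$. Optional stopping also gives $\lambda\E_k\tau_k=Y_k+O(1)$. Therefore
\[
\E_k\xi_k=-\eps Y_k+\E_k\sum_{n_k'\le n<n_{k+1}'}D(G_n)+o(1).
\]
Fix a large $R$. Let $n_*$ be the first time after $n_k'$ at which $\ln(x_{k+1}/x_k)\ge-R$ somewhere on the sheet. By Lemma~\ref{lem:pass}, the terms outside $[n_*,n_*+CR]$ contribute $O(e^{-R})+o(1)$. At time $n_*$ we have $x_{k-1}=o(1)$. By uniform continuity, the remaining terms differ by $o(1)$ from those of the edge dynamics at $\mu_0$, started from the sheet $\ln(x_{k+1}/x_k)=-R+O(1)$. Apply Lemma~\ref{lem:c} and let $R\to\infty$.
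\end{proof}

We now pass to averages over epochs. At fixed parameters all moments of $Y_k$ are bounded in $k$. This is clear for $\delta>0$. For $\delta=0$ it follows from $\E_kY_{k+1}^p\le(1-\eps/2)Y_k^p+C_{p,\eps}$, a consequence of (i). Almost surely, then,
\begin{equation}
\av{w_{k+1}}=\av{w_k}=\av{\E_kw_k}
\label{eq:avg}
\end{equation}
for each of the countably many observables used below. Indeed, each has bounded moments and is determined by $\cF_{n_{k+j}}$ up to an $L^2$ error exponentially small in $j$. So $w_k-\E_kw_k$ has summable covariances and obeys the strong law of large numbers. In particular $\av\rho=\av\xi$.

\begin{lemma}\label{lem:short}
Put $\nu_R=\av{\one_{Y\le R}}$. For every large $R$ and all parameters close enough to $(\mu_0,0)$, the following hold.

\textup{(i)} $\nu_R\le C_R\av{\one_{R<Y\le CR}}$.

\textup{(ii)} An epoch with $Y_k>R$ contains exactly one instant $t_l$, and $T_l=\tau_k+\tau_{k+1}+\tau_{k+2}+O(1)$. For $p=0,1,\dots$, the sum of $T_l^p$ over all other instants, per epoch, is at most $C_{p,R}\,\nu_R$.
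\end{lemma}

\begin{proof}
Suppose $Y_k\le R$. By (E) and Lemma~\ref{lem:pass}, one of a bounded number of subsequent epochs has $Y>R$, with probability bounded below. The first such epoch has $Y\le CR$. Now \eqref{eq:avg} gives (i).

If $Y_k>R$, several epochs on either side are long. During them the activities cross $1/2$ in cyclic order, each within $O(1)$ steps after the corresponding $n_j$. Whichever cell the rule for $t_l$ was waiting for, it follows these crossings after one turn. This proves the first part of (ii). If $Y_k\le R$, the number of instants in epoch $k$ and their periods are at most a constant plus the time needed for $\bar V$ to exceed a large fixed level. That time has a uniform exponential tail by (E), and \eqref{eq:avg} completes the proof.
\end{proof}

\subsection{Imperfect cycles}

\begin{lemma}\label{lem:exp}
Let $\eps<0$ and $|\eps|L\to\infty$, with either $\eps_0<0$ or $\kappa>0$. Put $\ell=\max(\sqrt L,1/|\eps|)$. Then $\av{e^{c_3Z/\ell}}\le C$.
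\end{lemma}

\begin{proof}
There is $R$ such that $\E_k\xi\ge c_4(1+|\eps|Y)$ for $Y>R$. This follows from Lemma~\ref{lem:epoch}(i) when $|\eps|Y$ is large. Otherwise $\eps_0=0$ and $Y=o(L)$, and it follows from part (iii), since $c>0$. For $t=2c_3/\ell$ with $c_3$ small, we get
\[
\E_ke^{-t\xi}\le\exp\bigl(-\tfrac12c_4t(1+|\eps|Y)\bigr),\qquad Y>R .
\]
The function $\exp(t[L-\max(Y,R)])$ cannot increase when $Y_k\le R$. When $Y_k>R$, its next value is at most $e^{t(Z_k-\xi_k)}+C\min(1,t\rho_k)$, by \eqref{eq:floor}. Its average increment is zero, and $\av\rho=\av\xi\le C|\eps|L$. Dividing the resulting inequality by $\min(1,t|\eps|L)$ gives
\[
\Bigl\langle e^{tZ}\min\Bigl(1,\frac{1+|\eps|Y}{|\eps|L}\Bigr)\one_{Y>R}\Bigr\rangle\le C .
\]
For $Y\ge L/2$ the minimum is at least $1/2$. For $Y<L/2$ it is at least $1/(|\eps|L)$, and $|\eps|L\le C(L/\ell)^2\le Ce^{tZ/2}$. Hence $\av{e^{tZ/2}\one_{Y>R}}\le C$. Lemma~\ref{lem:short}(i) removes the indicator.
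\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:imp}]
Here $\ell\asymp\sqrt L$. By Lemma~\ref{lem:exp}, $Z/\sqrt L$ has bounded moments and $Y/L\to1$. Consider any weak limit of the empirical laws of the sequence
\[
L^{-1/2}(Z_k,\ \lambda\tau_k-Y_k,\ \xi_k+\eps Y_k).
\]
It is a stationary sequence $(W_j,\eta_j,\zeta_j)$. By Lemma~\ref{lem:epoch}(ii) and \eqref{eq:avg}, the pairs $(\eta_j,\zeta_j)$ are independent and have the stated Gaussian law.

By \eqref{eq:floor}, $W_{j+1}=(W_j-\beta-\zeta_j)^+$, which means $W=0$ if $\beta=\infty$. Iterating backwards identifies $W_j$ with the stated supremum, because the drift is negative and $W$ is stationary. Finally, $\lambda\tau_k-L=(\lambda\tau_k-Y_k)-Z_k$, and we add three consecutive epochs. Lemma~\ref{lem:short}(ii) transfers the result to $T$, since $\nu_R\le C_Re^{-c_3L/\ell}$.
\end{proof}

\subsection{Cycles near the instability}

Let $\eps_0=0$, $M_p=\av{Y^p}$ and $\varphi_p'(y)=y^p$. Since $Y+\xi\asymp Y$, Taylor's formula with a third-order remainder and Lemma~\ref{lem:epoch} give
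\begin{equation}
\E_k[\varphi_p(Y+\xi)-\varphi_p(Y)]
=Y^p\Bigl[\frac{\sigma^2}2(\kappa+p)-\eps Y+O(\eps^2Y)+r_k\Bigr].
\label{eq:drift}
\end{equation}
The error $r_k$ is bounded, and is $o(1)$ under the conditions of Lemma~\ref{lem:epoch}(iii).

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
We first show that $\nu_R\to0$ for each $R$. Fix $p\in(-\kappa,0)$, a large $R$ and $\Lambda\gg R$. Let $\varphi'(y)$ be $y^p$ times a smooth cutoff in $y/\Lambda$, equal to one for $y\le\Lambda$ and zero for $y\ge2\Lambda$.

Near the limiting parameters, the conditional mean increment of $\varphi(\max(Y,R))$ is nonnegative for $Y\le R$. By \eqref{eq:drift}, it is at least $c_5Y^p$ for $R<Y\le\Lambda/C$. It is at least $-C\Lambda^p$ for $\Lambda/C<Y\le C\Lambda$, and zero beyond. Its average vanishes, so
\[
\limsup\av{Y^p\one_{R<Y\le\Lambda/C}}\le C\Lambda^p .
\]
Letting $\Lambda\to\infty$ and using Lemma~\ref{lem:short}(i) proves the claim.

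\emph{Case (a).} By \eqref{eq:rec}, \eqref{eq:floor} and \eqref{eq:avg}, the left side of \eqref{eq:drift} has an average comparable to $L^p\av\rho$, read as zero if $\delta=0$. Thus for $p\ge0$,
\begin{equation}
\eps M_{p+1}+L^p\av\rho\le C_pM_p .
\label{eq:upper}
\end{equation}
For integer $p$ this gives $M_p=O(\eps^{-p})$. Both $L^p\av\rho$ and $\av{Y^p\one_{Y>L/2}}$ are then $O(M_{p+1}/L)=o(\eps^{-p})$. Since also $\nu_R\to0$, averaging \eqref{eq:drift} yields
\[
\eps^{p+1}M_{p+1}=\tfrac12\sigma^2(\kappa+p)\,\eps^pM_p+o(1).
\]
This is the moment recursion of the claimed Gamma law for $2\eps Y/\sigma^2$, and that law is determined by its moments.

\emph{Cases (b) and (c).} Put $\ell=L$ in (b) and $\ell=1/|\eps|$ in (c). In both cases $\sqrt L=o(\ell)$ and $\av{|Z|^p}=O(\ell^p)$, by Lemma~\ref{lem:exp} in case (c). Also $\av\rho=\av\xi=O(L/\ell)=o(\sqrt L)$ and $\av{\rho^p}=O(L^{p/2})$. Hence $\av{\rho^2}\le(\av\rho\av{\rho^3})^{1/2}=o(L)$. For integer $p\ge1$, \eqref{eq:floor} now gives
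\[
\av{(Z-\xi)^{p+1}-Z^{p+1}}=O(\av{\rho+\rho^{p+1}})=o(L\ell^{p-1}).
\]
Expanding, and using $\E_k\xi^2=\sigma^2Y+o(L)$, we find
\begin{equation}
\av{Z^p\,\E_k\xi}=\tfrac12p\sigma^2\av{Z^{p-1}Y}+o(L\ell^{p-1}).
\label{eq:Zmom}
\end{equation}

In (c), $Y/L\to1$ and $\E_k\xi=Y/\ell+O(1)$ with $\ell=o(L)$. By induction $\av{(Z/\ell)^p}\to p!\,(\sigma^2/2)^p$, which is the exponential law.

In (b), Lemma~\ref{lem:epoch}(iii) applies except where $Y\le R$ or $Z\le2L^{3/4}$. The first set has vanishing weight, and on the second $Z^p=o(L^p)$. So every limiting law $\pi$ of $Y/L$ satisfies
\[
\int_0^1\bigl[yg'(y)+(\kappa-q_0y)g(y)\bigr]\,d\pi(y)=0
\]
for $g=(1-y)^p$, and by approximation for all $C^1$ functions with $g(1)=0$. Let $\psi$ be smooth with zero mean under the claimed density, and take
\[
g(y)=\int_0^1u^{\kappa-1}e^{q_0y(1-u)}\psi(yu)\,du .
\]
Then $g(1)=0$ and $yg'+(\kappa-q_0y)g=\psi$. Hence $\int\psi\,d\pi=0$, which identifies $\pi$.

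In all three cases $\lambda(\tau_k+\tau_{k+1}+\tau_{k+2})-3Y_k$ has conditional $L^p$ norms $O(\sqrt{Y_k}+|\eps|Y_k)$, which are negligible on the relevant scale. Lemma~\ref{lem:short}(ii) transfers the limits to $T$. It uses $\nu_R\to0$ in (a) and (b), and $\nu_R(L/\ell)^p\to0$ in (c).

\emph{Correlations.} For $\delta=0$ put $X_k=\eps Y_k-c$. Then $\E_kX_{k+1}=(1-\eps)X_k+\eps r_k$ with $\av{r^2}\to0$. By \eqref{eq:avg} and the Cauchy--Schwarz inequality, uniformly in $j$,
\[
\av{X_kX_{k+j}}=(1-\eps)^j\av{X^2}+o(1).
\]
The exceptional epochs and instants of Lemma~\ref{lem:short} have density $o(1)$. For all but a vanishing fraction of $k$, they therefore alter a lag $O(1/\eps)$ by $o(1/\eps)$. Doob's inequality and Lemma~\ref{lem:epoch}(i) give $\av{\max_{l\le\vartheta/\eps}|X_{k+l}-X_k|^2}\le C\vartheta$ for $\vartheta\le1$. Together with the bounded higher moments, this shows that such changes of lag do not affect the limit.
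\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
Averaging \eqref{eq:drift} gives \eqref{eq:upper} again. It also gives, for $p\ge0$, any $\vartheta>0$ and small $\eps$,
\begin{equation}
\bigl|\eps M_{p+1}-\tfrac12\sigma^2(\kappa+p)M_p\bigr|\le\vartheta M_p+C_{p,\vartheta}.
\label{eq:mom}
\end{equation}
By Lemma~\ref{lem:short}(i), $\av{\one_{Y>R}}$ is bounded below. Part (ii) then gives $\av{T^p}\asymp M_p$ for $p=1,2$. If $0\le p<-\kappa$, \eqref{eq:mom} implies $M_p=O(1)$. This settles the case $\kappa<-1$.

Let $-1<\kappa\le0$. For $p=0$ or $0<p<-\kappa$, H\"older's inequality and \eqref{eq:upper} give
\[
M_1\le M_p^{\,p}M_{p+1}^{1-p}\le C\eps^{p-1}.
\]
For $-\kappa<p<1$, the mean increment of $\varphi_p(\max(Y,R))$ is nonnegative on $Y\le R$ and at least $Y^p(c_6-2\eps Y)$ on $Y>R$. Therefore
\[
c_7/\eps\le M_{p+1}\le M_1^{1-p}M_2^{\,p}\le CM_1\eps^{-p}.
\]
Letting $p\to-\kappa$ in the two bounds yields $M_1=\eps^{-1-\kappa+o(1)}$. Now \eqref{eq:mom} with $p=1$ gives $M_2\asymp M_1/\eps$, so
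\[
1+\gamma^2\asymp(\eps M_1)^{-1}=\eps^{\kappa+o(1)} .
\]
It remains to show that $\eps M_1\to0$ when $\kappa=0$. For $0<p<1$, \eqref{eq:mom} and Jensen's inequality give $(\eps M_1)^{1+p}\le\sigma^2p(\eps M_1)^p+o(1)$. Thus $\limsup\eps M_1\le\sigma^2p$, and we let $p\to0$.
\end{proof}

\subsection{The explicit family}
\label{sec:example}

For \eqref{eq:example}, $K_1$, $K_2$ and $K$ are $O(\alpha)$, so (A1) holds. On the edge $x_{i-1}=0$ we have $|f_{i+1}-f_i-\alpha|\le\alpha(\frac12+|\mu|)$, which gives (A2). Further,
\[
a=\alpha(1+\mu-\tfrac12\cos2\pi\theta_i),\qquad b-a=\alpha(\cos2\pi\theta_i-2\mu).
\]
Hence $\eps=2\mu/(1+\mu)$, $\cS(a)=\alpha^2/8$ and $\cS(b-a)=\alpha^2/2$. This proves (A4), and the limit \eqref{eq:prefactor} equals $1/[8(1+\mu_0)^2]$.

At the fixed phase $\theta=0$, Jensen's inequality gives
\[
h\ge\sum_j(3x_j-1)f_j=\alpha\sum_i(\tfrac12-\mu+\chi x_i)(x_{i+1}-x_{i-1})^2 .
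\]
So $V\to\infty$ along every interior orbit with $\theta=0$, except the centre of $\Delta$. If a sheet violated (A3), all its descendants would pass through the centre at $\theta=0$, and would lie within $O(\alpha)$ of it. But along the phase orbit $(\frac13,0,0)\leftrightarrow(\frac23,0,0)$ one would then have $f_2-f_1=\alpha/4+O(\alpha^2)$, forcing $x_2/x_1\to\infty$. This contradiction proves (A3).

Now let $\mu_0=0$. On the edge $x_3=0$ the dynamics does not depend on $\chi$, and
\[
h=\alpha\chi x_1x_2+\frac\alpha2\sum_j(3x_j^2-x_j)\cos2\pi\theta_j+O(\alpha^2x_1x_2),
\]
with a remainder independent of $\chi$. On a sheet $x$ varies by $O(\alpha x_1x_2)$, so the cosine terms have mean $O(\alpha^2x_1x_2)$. Also $x_2'-x_2\asymp\alpha x_1x_2$, so $\alpha\sum_nx_1x_2\asymp1$ along a connection. Thus $c=c^{(0)}+\chi c^{(1)}$ with $c^{(0)}=O(\alpha)$ and $c^{(1)}\asymp1$. Since $\kappa=4c/\alpha$, any prescribed $\kappa$ is attained with $|\chi|\le\frac14$ once $\alpha$ is small.

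\subsection{Coupled logistic maps}

\begin{proof}[Proof of Theorem~\ref{th:log}]
Put $F(u)=3.8u(1-u)$ and $g(u)=3.8-3.72u^{0.1}$. Then \eqref{eq:log} reads $u_i'=u_i(g(u_{i+1})-3.8u_i)+\delta$.

\emph{Positivity.} For small $\delta$, the region where $0\le u_i\le0.951$ and $3.8u_i\le g(u_{i+1})$ for all $i$ is invariant. Indeed, there $\delta\le u_i'\le0.95+\delta$. With $z=3.72u_{i+1}^{0.1}$,
\begin{gather*}
3.8u_i'\le(3.8-z)^2/4+3.8\delta,\\
g(u_{i+1}')\ge\max\bigl(3.8-1.143z-3.72\delta^{0.1},\ 0.098\bigr).
\end{gather*}
For $z\ge3.2$ the square term is at most $0.09$. For $0\le z\le3.2$ it is at most $3.75-1.143z$, by convexity and the two endpoint values. The initial conditions lie in this region for small $r$.

\emph{Contraction prevails on every orbit.} We claim that all orbits $(v_l)$ of $F$ in its invariant interval $I=[0.1805,0.95]$ satisfy
\begin{equation}
\prod_{l<n}3.8\,g(v_l)\le C\,(0.97)^{n/6}.
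\label{eq:product}
\end{equation}
Since $\prod_{l<n}3.8(1-v_l)=v_n/v_0$, it suffices to bound the product of $Q(v)=g(v)/(1-v)$. As $g$ is convex, the maximum of $Q$ on any interval is attained at an endpoint. Substitution gives these upper bounds:
\[
\begin{array}{c|cccccc}
v&0.18&0.21&0.33&0.44&0.56&0.65\\
Q(v)\le&0.82&0.79&0.71&0.67&0.66&0.68\\\hline
v&0.67&0.85&0.91&0.936&0.94&0.95\\
Q(v)\le&0.69&0.94&1.28&1.64&1.72&1.99
\end{array}
\]
Call a value above $0.85$ a peak. Its predecessor lies in $[0.33,0.67]$. We group the orbit into blocks.
\begin{itemize}
\item A peak in $(0.85,0.91]$ is grouped with its predecessor. The product is at most $0.71\cdot1.28<0.97$.
\item A peak in $(0.91,0.94]$ is grouped with its predecessor and its successor, which lies in $[0.21,0.32]$. The product is at most $0.71\cdot1.72\cdot0.79<0.97$.
\item A peak in $(0.94,0.95]$ has its predecessor in $[0.44,0.56]$. The next three values lie in $[0.1805,0.21432]$, $[0.562,0.64]$ and $[0.875,0.936]$. We merge the predecessor, peak and successor with the block of this next peak. The product is at most
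\[
0.67\cdot1.99\cdot0.82\cdot0.68\cdot\max(1.28,\ 1.64\cdot0.79)<0.97 .
\]
\end{itemize}
The blocks are disjoint, because the successors used lie below $0.33$. Every remaining value has $Q\le0.94$ and forms its own block. All blocks have length at most six, and incomplete blocks at the ends cost a constant. This proves \eqref{eq:product}.

For $J=[0.17,0.951]$ we have $F(J)\subset\operatorname{int}J$ and $F^2(J)\subset I$. By \eqref{eq:product} and continuity, there is $N$ such that every sufficiently accurate pseudo-orbit starting in $J$ stays there and has $\prod3.8g\le\frac12$ over any $N$ consecutive steps.

\emph{One epoch.} Suppose that $u_i\in J$ and $u_{i+1}=e^{-y}$, with $y\le L$ large. While $u_{i+1}$ is below a small fixed $r_1$, the sequence $u_i$ is such a pseudo-orbit. Since $u_{i-1}'\le g(u_i)u_{i-1}+\delta$, after $n$ steps
\begin{equation}
u_{i-1}\le C\bigl(3.8^{-n}2^{-n/N}+\delta\bigr).
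\label{eq:decay}
\end{equation}
The multiplier of $u_{i+1}$ lies in $[0.09,3.8]$ and equals $3.8-O(u_{i-1}^{0.1}+u_{i+1})$. After $O(1)$ steps its growth is therefore geometric, and these corrections have a bounded sum, since $\delta^{0.1}L\to0$. The additive $\delta$ costs a bounded factor, because $e^{-y}\ge\delta$. So $u_{i+1}$ reaches $r_1$ after $y/\ln3.8+O(1)$ steps.

It reaches $[\frac12,0.951]\subset J$ after $O(1)$ more steps, during which $u_{i-1}$ stays small. By \eqref{eq:decay}, the next epoch starts with
\[
\min\bigl((1+c_8)y,\,L\bigr)-C\le y'\le L .
\]
For small $r$ and $\delta$, the value of $y$ after the first iteration is large. Hence $L-C\le y\le L$ after finitely many epochs, and every later epoch lasts $L/\ln3.8+O(1)$ steps.
\end{proof}

\section{Conclusion}

The coherence of the cycles studied here depends on how long the system remembers its distance from the heteroclinic contour. For a stable cycle the imperfection erases this memory at almost every switching. The period then fluctuates mainly through the expanding exponent, and in the logistic model, where this exponent is constant, the fluctuations stay bounded. Near the resonance the outcome is set by $\kappa$, which compares the mean shift along a connection with the fluctuations accumulated at the saddles. For $\kappa>0$ the memory of the perfect system lasts about $1/(3\eps)$ cycles and the period follows a Gamma law. For $-1<\kappa\le0$ the relative spread diverges.

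Theorems~\ref{th:imp}--\ref{th:neg} require expanding phases that are not influenced by the activities. They do not cover the Lorenz and R\"ossler systems of \cite{LOP}. The limit laws were deduced from the epoch relations \eqref{eq:rec}--\eqref{eq:avg} and Lemmas~\ref{lem:epoch} and~\ref{lem:short}, so they extend to any system for which these can be established. Doing so for those flows remains open.

\end{document}
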